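\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\mmm}{{\sc mmm}}

\begin{document}
\title[]{Non-stabilising orbits of the mean-median map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the strong terminating conjecture for the mean-median map.
The orbit of $[0,x,1]$ never becomes constant if $x$ belongs to an explicit family of
continued fractions, and the convergents of these fractions show that the transit time is
unbounded over the rationals. We then find an interval of values, each of which is taken by the
limit function on a set of non-stabilising initial conditions of Hausdorff dimension $1$.
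It follows that the graph of the limit function has Hausdorff dimension $2$.
This proves, with the largest possible value, a conjecture of Hoseana and Vivaldi.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

Let $\xi_n=\left[x_1,\ldots,x_n\right]$ be a finite real multiset\footnote{As is customary in this
subject, we shorten `multiset' to \textit{set} and list the elements in square brackets.}, and let
$\cM_n$ be its \textit{median}: the middle element if $n$ is odd, and the average of the two middle
elements if $n$ is even. The \textit{mean-median map} (\mmm) adds to $\xi_n$ the number
\begin{equation}\label{eq:mmm}
x_{n+1}=(n+1)\cM_n-\left(x_1+\cdots+x_n\right),
\end{equation}
so that the mean of $\xi_{n+1}$ is $\cM_n$. The recursion is due to Shultz and Shiflett
\cite{ShultzShiflett}. It commutes with affine maps, and the study of three-element initial sets
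reduces to that of $\xi_3=[0,x,1]$ with $x\in\left[\frac12,\frac23\right]$
\cite[section 3]{ChamberlandMartelli}.

The \textit{orbit} $\left(x_n\right)_{n=1}^\infty$ of $[0,x,1]$ \textit{stabilises} if it is constant from some
index onwards. The least such index is the \textit{transit time} $\tau(x)$, and $\tau(x)=\infty$ if there
is none. We write $m(x)$ for the limit of the orbit wherever this exists, and call $m$ the
\textit{limit function}. Its \textit{graph} is the set of points $(x,m(x))$ with $x$ in this domain.
We shall be concerned with three conjectures, which come from
\cite{ShultzShiflett,ChamberlandMartelli}, \cite{HoseanaMSc}, and \cite{HoseanaVivaldi1}, respectively.

\begin{conjecture}[Strong terminating conjecture]\label{conj:STC}
The transit time $\tau(x)$ is finite for all $x\in[0,1]$.
\end{conjecture}

\begin{conjecture}[Unboundedness conjecture]\label{conj:Unbounded}
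The function $\tau$ is unbounded.
\end{conjecture}

\begin{conjecture}\label{conj:Hausdorff}
The graph of $m$ has Hausdorff dimension strictly larger than $1$.
\end{conjecture}

Chamberland and Martelli \cite{ChamberlandMartelli} verified conjecture \ref{conj:STC} near $x=\frac12$, and
Cellarosi and Munday \cite{CellarosiMunday} near all fractions in $\left[\frac12,\frac23\right]$ with denominator
up to $18$. Hoseana and Vivaldi \cite{HoseanaVivaldi1} developed a theory of the dynamics near \textit{X-points}, the
values of $x$ at which two iterates cross. With it they verified the conjecture near almost $2800$ rationals,
on about $13\%$ of that interval. They also pointed out, on the strength of the experiments in \cite{HoseanaMSc},
that it might fail at irrational points, and their measurements of the variation of $m$ led them to conjecture
\ref{conj:Hausdorff}. Two later papers address conjecture \ref{conj:Unbounded} in modified settings. In
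\cite{HoseanaVivaldi2} one finds initial sets of growing size whose transit time is quadratic in that size, and
in \cite{HoseanaAkiyama} unboundedness is proved for Akiyama's variant of \eqref{eq:mmm}. To our knowledge, none
of the three conjectures has been decided for the \mmm\ itself.

In this paper we show that the first conjecture is false and that the other two are true. Our starting point is
the observation, made in \cite[section 5.3]{HoseanaVivaldi1}, that X-points tend to generate further X-points,
forming a hierarchy. We construct infinite descending chains in this hierarchy. Along them, only a few
elements of the set can influence the future, so that the whole orbit is under control. No computer
assistance is needed.

The paper is arranged as follows. In section \ref{section:Preliminaries} we recall how the \mmm\ reproduces pairs of
points, and derive a test for checking a proposed segment of an orbit (lemma \ref{lemma:window}).

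In section \ref{section:ContinuedFractions} we show that, for suitable $x$, the \mmm\ performs a Euclidean algorithm.
This gives uncountably many explicit counterexamples to conjecture \ref{conj:STC} (theorem \ref{thm:counterexample}), the
simplest being
\begin{equation}\label{eq:xstar}
x^\ast=\frac{I_{1/4}(1)+I_{5/4}(1)}{2I_{1/4}(1)+I_{5/4}(1)}=0.577760\ldots,
\end{equation}
where $I_\alpha$ is the modified Bessel function. It also gives infinitely many rationals $x$ whose denominator $d$
satisfies $2^{\sqrt{\log_2 d}}<\tau(x)<\infty$ (corollary \ref{cor:unbounded}), which proves conjecture
\ref{conj:Unbounded} in a quantitative form.

In section \ref{section:Steering} we develop a more flexible construction, which steers the orbit towards a prescribed
value in very many different ways (proposition \ref{prop:refinement}).

In the last section we deduce that, for every $y$ in some interval, the non-stabilising initial conditions with
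$m(x)=y$ form a set of Hausdorff dimension $1$ (theorem \ref{thm:levels}). Consequently the graph of $m$ has
dimension exactly $2$ (theorem \ref{thm:graph}). We do not decide whether all \textit{rational} orbits stabilise,
nor whether $m$ is continuous, as conjectured in \cite{ChamberlandMartelli}.

\section{Preliminaries}\label{section:Preliminaries}

We shall iterate the \mmm\ two steps at a time, so that all our sets have even size.

\subsection{Balanced sets}

A set $\xi=\left[z_1,\ldots,z_{2k}\right]$, with $z_1\leqslant\cdots\leqslant z_{2k}$, is \textit{balanced} if its mean is $z_k$.
Its \textit{weight} is $c:=k+\frac12$, its \textit{core} is $\left[z_k,z_{k+1}\right]$, and its \textit{upper part} is
$\left[z_k,\ldots,z_{2k}\right]$. Thus a balanced set of weight $c$ has $2c-1$ elements. For example, if
$x\in\left(\frac12,\frac23\right)$ then
\begin{equation}\label{eq:xi4}
\xi_4=[0,x,3x-1,1]
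\end{equation}
is balanced, with weight $\frac52$ and upper part $[x,3x-1,1]$.

The \textit{copy with weight $c$} of a pair $[u,v]$, $u\leqslant v$, is the translated pair
$$[u+c(v-u),\,v+c(v-u)].$$
The next lemma is a form of the reproduction of pairs described in \cite[section 2]{HoseanaVivaldi2}; see also
\cite[section 2.1]{HoseanaVivaldi1}.

\begin{lemma}\label{lemma:copy}
Let $\xi$ be balanced, with weight $c$ and core $[u,v]$. The next two iterates form the copy of $[u,v]$ with weight $c$.
The resulting set is balanced with weight $c+1$. Its upper part is obtained from that of $\xi$ by deleting $u$ once and
adjoining the copy, and its core begins with $v$. If $u=v$, then all further iterates equal $u$.
\end{lemma}

\begin{proof}
Let $c=k+\frac12$. The elements of $\xi$ add up to $2ku$, so \eqref{eq:mmm} gives
$$x_{2k+1}=c(u+v)-2ku=u+c(v-u)\geqslant v.$$
Hence $\cM_{2k+1}=v$, and
$$x_{2k+2}=(2k+2)v-c(u+v)=v+c(v-u)\geqslant v.$$
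The new set has mean $v$, and $v$ is its $(k+1)$-th smallest element. If $u=v$, then the new core is again $[u,u]$,
and the last claim follows by induction.
\end{proof}

\subsection{Windows}

For $y\in\mathbb{R}$, the \textit{$y$-window} of a balanced set consists of those elements of its upper part which do not
exceed $y$. The following lemma allows us to guess a segment of an orbit and then check it all at once.

\begin{lemma}\label{lemma:window}
Let $\xi$ be balanced with weight $c$, and let
$$w_0<w_1<\cdots<w_h\leqslant w_{h+1}\leqslant\cdots\leqslant w_L\leqslant y.$$
Let $\zeta$ be the union, with multiplicities, of the upper part of $\xi$ and the copies of $\left[w_i,w_{i+1}\right]$
with weights $c+i$, for $0\leqslant i<h$. Suppose that the elements of $\zeta$ not exceeding $y$ are exactly $w_0,\ldots,w_L$.
Then the next $2h$ iterates are these copies, in order, and the resulting set is balanced, with weight $c+h$ and
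$y$-window $\left[w_h,\ldots,w_L\right]$.
\end{lemma}

\begin{proof}
Let $0\leqslant i<h$, and assume that the first $i$ double steps have had cores
$\left[w_0,w_1\right]$, \ldots, $\left[w_{i-1},w_i\right]$. By lemma \ref{lemma:copy}, the current weight is $c+i$, and the current upper part is
obtained from $\zeta$ by deleting $w_0,\ldots,w_{i-1}$ and the copies numbered $i,\ldots,h-1$. Since all weights exceed $1$,
these copies lie strictly above $w_{i+1}$. So the two smallest elements of the current upper part are $w_i$ and
$w_{i+1}$, and they form the next core. By induction this holds for every $i<h$. At the end, the upper part is $\zeta$ with
$w_0,\ldots,w_{h-1}$ deleted.
\end{proof}

Forming copies commutes with increasing affine maps, so the hypothesis of lemma \ref{lemma:window} may be checked in any
convenient affine coordinate. We shall also need a criterion for convergence without stabilisation.

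\begin{lemma}\label{lemma:convergence}
Suppose that the iterates of $[0,x,1]$ include balanced sets with weights $c_0<c_1<\cdots$ whose cores begin with
$a_0,a_1,\ldots$. If $a_s<y$ for all $s$, and $c_{s+1}\left(y-a_s\right)\to0$, then $\tau(x)=\infty$ and $m(x)=y$.
\end{lemma}

\begin{proof}
By lemma \ref{lemma:copy}, the cores at the weights $c_s,\ldots,c_{s+1}-1$ lie between $a_s$ and $a_{s+1}<y$.
The iterates which they produce therefore lie between $a_s$ and $y+c_{s+1}\left(y-a_s\right)$, and hence $x_n\to y$.
If the orbit stabilised, it would do so at $y$, and the core would eventually be $[y,y]$. This contradicts $a_s<y$.
\end{proof}

\section{Continued fractions}\label{section:ContinuedFractions}

When the core is a short pair with nothing just above it, this pair is copied repeatedly, while the long gaps between its
copies send their own copies far away. This is the \textit{regular phase} of \cite[section 6]{HoseanaVivaldi1}.
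We shall arrange for one of the short copies to land on either side of an older element. It is then split, and its lower
piece starts a new regular phase on a smaller scale.

Call a sequence $\left(n_j\right)_{j=0}^\infty$ of positive integers \textit{admissible} if $n_j\leqslant\frac12c_j$ for all $j$, where
$$c_0:=\tfrac52,\qquad c_{j+1}:=c_j+2n_j.$$
Fix such a sequence, and let $q_j:=n_j\left(c_j+n_j-1\right)$. Then $c_{j+1}\leqslant2c_j$ and
$c_j\leqslant q_j\leqslant\frac34c_j^2-\frac12c_j$. Since $c_j\geqslant\frac52$, the last inequality gives
\begin{equation}\label{eq:room}
q_j+2+\tfrac14c_j<c_j^2.
\end{equation}
Define affine functions of $x$ by
$$\epsilon_{-1}:=1-x,\qquad\epsilon_0:=2x-1,\qquad\epsilon_{j+1}:=\epsilon_{j-1}-q_j\epsilon_j,\qquad a_j:=2x-\epsilon_{j-1}-\epsilon_j,$$
and let $r_j:=\epsilon_{j-1}/\epsilon_j$. Then $a_0=x$, $a_{j+1}=a_j+q_j\epsilon_j$, and $r_j=q_j+1/r_{j+1}$. In the usual
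notation for continued fractions (here with half-integers allowed as partial quotients), we have
\begin{equation}\label{eq:cf}
x=\left[0;1,1,q_0,\ldots,q_{j-1},r_j\right].
\end{equation}
The convergents $\left[0;1,1,q_0,\ldots,q_{j-1}\right]$ are $P_j/Q_j$, where both $P_j$ and $Q_j$ obey the recursion
$Z_{j+1}=q_jZ_j+Z_{j-1}$, with $P_{-1}=P_0=Q_{-1}=1$ and $Q_0=2$. By induction,
\begin{equation}\label{eq:continuants}
1=Q_j\epsilon_{j-1}+Q_{j-1}\epsilon_j,\qquad x=P_j\epsilon_{j-1}+P_{j-1}\epsilon_j,\qquad P_jQ_{j-1}-P_{j-1}Q_j=\pm1.
\end{equation}

\begin{lemma}\label{lemma:euclid}
Let $j\geqslant1$, and let $x$ be given by \eqref{eq:cf} with $1<r_j\leqslant\infty$. Put $b_j:=2x+\frac14c_{j-1}\epsilon_{j-1}$.
Then $\xi_{2c_j-1}$ is balanced, its $b_j$-window is
$$\left[a_j,\,a_j+\epsilon_j,\,a_j+\epsilon_{j-1}\right],$$
and $x_{2c_j-1}>b_j$.
\end{lemma}

\begin{proof}
For $0\leqslant i<j$ we have $q_i\leqslant r_i<q_i+1$. Hence $x\in\left(\frac12,\frac23\right)$ and
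$0<c_i\epsilon_i\leqslant\epsilon_{i-1}$, so that $b_1\geqslant b_2\geqslant\cdots\geqslant b_j>2x$.

Let $0\leqslant i<j$, and suppose that $\xi_{2c_i-1}$ is balanced with $b_{i+1}$-window
$\left[a_i,a_i+\epsilon_i,a_i+\epsilon_{i-1}\right]$. For $i=0$ this holds by \eqref{eq:xi4}. In the coordinate
$\left(z-a_i\right)/\epsilon_i$ the window is $\left[0,1,r_i\right]$, and $b_{i+1}$ becomes $r_i+1+\frac14c_i$, which is less than $c_i^2$ by
\eqref{eq:room}. Let $A_\ell:=\ell\left(c_i+\ell-1\right)$, so that $A_{\ell+1}-A_\ell=c_i+2\ell$ and $A_{n_i}=q_i$. We apply lemma
\ref{lemma:window}, with $h=2n_i$, to the list
$$A_0<A_0+1<A_1<A_1+1<\cdots<A_{n_i-1}+1<A_{n_i}\leqslant r_i<A_{n_i}+1.$$
For $0\leqslant\ell<n_i$, the pair $\left[A_\ell,A_\ell+1\right]$ has weight $c_i+2\ell$, and its copy is $\left[A_{\ell+1},A_{\ell+1}+1\right]$.
The pair $\left[A_\ell+1,A_{\ell+1}\right]$ has length $c_i+2\ell-1$ and weight $c_i+2\ell+1$. Its copy begins at
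$A_\ell+\left(c_i+2\ell\right)^2\geqslant c_i^2$, above the window.

The lemma therefore applies. The resulting set has weight $c_{i+1}$ and window $\left[q_i,r_i,q_i+1\right]$, which in the
original coordinate is $\left[a_{i+1},a_{i+1}+\epsilon_{i+1},a_{i+1}+\epsilon_i\right]$. The last iterate belongs to a copy of the second kind, so
it exceeds $b_{i+1}$. If $i+1<j$, then the three elements of the window are less than $2x$, so they also form the
$b_{i+2}$-window. This completes the induction.
\end{proof}

We can now disprove conjecture \ref{conj:STC}.

\begin{theorem}\label{thm:counterexample}
For every admissible sequence, the following hold.
\begin{enumerate}
\item[i)] If $x=\left[0;1,1,q_0,q_1,q_2,\ldots\right]$, then $\tau(x)=\infty$ and $m(x)=2x$.
\item[ii)] For every $j\geqslant1$ we have $\tau\left(P_j/Q_j\right)=2c_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case i), lemma \ref{lemma:euclid} applies for every $j$. We have
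$$0<2x-a_j<2\epsilon_{j-1}\leqslant\frac{2}{c_0c_1\cdots c_{j-1}}\qquad\text{and}\qquad c_{j+1}\leqslant4c_{j-1},$$
so the claim follows from lemma \ref{lemma:convergence} with $y=2x$.

In case ii) we have $\epsilon_j=0$, so the core of $\xi_{2c_j-1}$ is $\left[a_j,a_j\right]$. By lemma \ref{lemma:copy},
$x_n=a_j$ for all $n\geqslant2c_j$, whereas $x_{2c_j-1}>b_j>a_j$.
\end{proof}

The choice $n_j=1$ for all $j$ gives $q_j=2j+\frac52$, and the counterexample
$$x^\ast=\left[0;1,1,\tfrac52,\tfrac92,\tfrac{13}2,\tfrac{17}2,\ldots\right].$$
The positive numbers $I_\alpha(1)$, $\alpha>0$, satisfy $I_{\alpha-1}(1)=2\alpha I_\alpha(1)+I_{\alpha+1}(1)$ for $\alpha>1$
\cite[section 3.71]{Watson}. Hence $r_0=I_{1/4}(1)/I_{5/4}(1)$, and \eqref{eq:xstar} follows from $x=\left(r_0+1\right)/\left(2r_0+1\right)$.
The convergents $\frac7{12}$, $\frac{67}{116}$, $\frac{899}{1556}$, \ldots\ have transit times $9$, $13$, $17$, \ldots.
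The first two appear, with these transit times, among the X-points computed in \cite[section 7.1]{HoseanaVivaldi1}.
Taking $n_j$ as large as possible gives much faster growth.

\begin{corollary}\label{cor:unbounded}
There are infinitely many rationals $x\in\left(\frac12,\frac23\right)$ whose denominator $d$ satisfies
$$2^{\sqrt{\log_2d}}<\tau(x)<\infty.$$
\end{corollary}

\begin{proof}
The sequence $n_j=2^j$ is admissible, with $c_j=2^{j+1}+\frac12$ and $q_j+1\leqslant4^{j+1}$. The numbers $2^jP_j$ and $2^jQ_j$
are integers, so the denominator of $P_j/Q_j$ satisfies
$$d\leqslant2^jQ_j\leqslant2^{j+1}\prod_{i=0}^{j-1}\left(q_i+1\right)\leqslant2^{(j+1)^2}.$$
By theorem \ref{thm:counterexample}, the transit time is $2^{j+2}+1$.
\end{proof}

\section{Steering towards a prescribed limit}\label{section:Steering}

In the previous section the scale was reduced each time the short pair met an older element. We now let it survive many
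such meetings. At each of them the older element lies a moderate distance above the short pair. The gap between
them is copied, and we choose $x$ so that the copy lands just above a later position of the short pair,
causing the next meeting. This position can be chosen in nearly $c$ ways, where $c$ is the weight, and the choice
magnifies the dependence on $x$ by a factor of about $c$. The near equality of these two numbers is what produces
sets of full dimension.

Throughout this section, the symbols $o$, $O$, and $\sim$ refer to the limit $c\to\infty$, and they are uniform in all other
quantities, including indices.

\subsection{Stages}

Fix a real number $y$, the \textit{level}. A \textit{stage} of weight $c$ is a compact interval
$I\subset\left(\frac12,\frac23\right)$, together with functions $a$, $\epsilon>0$, and $r$ on $I$, such that:
\begin{enumerate}
\item[\textbf{S1}] $r$ is a M\"obius transformation which maps $I$ onto the interval $\left[c,c^2\right]$;
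\item[\textbf{S2}] for every $x\in I$, the set $\xi_{2c-1}$ is balanced with $y$-window $[a,a+\epsilon,a+r\epsilon]$;
\item[\textbf{S3}] the function $W:=(y-a)/\epsilon$ has the form $W=\kappa r+\beta$, where the constants $\kappa$ and $\beta$ satisfy
$(\ln c)^2\leqslant\kappa\leqslant\sqrt c$ and $|\beta|\leqslant2\kappa$.
\end{enumerate}
The continued fractions of section \ref{section:ContinuedFractions} supply stages of arbitrarily large weight.

\begin{lemma}\label{lemma:start}
Fix an admissible sequence, and let $j$ be sufficiently large. Let $I$ be the set of numbers \eqref{eq:cf} with
$c_j\leqslant r_j\leqslant c_j^2$. If $(\ln c_j)^2\leqslant\kappa\leqslant\sqrt{c_j}$, then $I$, with the functions $a_j$, $\epsilon_j$, $r_j$, is a
stage of weight $c_j$ for the level
$$y=\frac{2P_j+\kappa-1}{Q_j}.$$
\end{lemma}

\begin{proof}
Condition \textbf{S1} is clear. By \eqref{eq:continuants},
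$$y-a_j=\left(yQ_j-2P_j+1\right)\epsilon_{j-1}+\left(yQ_{j-1}-2P_{j-1}+1\right)\epsilon_j.$$
Thus $W=\kappa r_j+\beta$, with $\beta=1+(\kappa-1)Q_{j-1}/Q_j\pm2/Q_j$. Hence $|\beta|\leqslant\kappa+1$, and \textbf{S3} holds.
By lemma \ref{lemma:euclid}, condition \textbf{S2} holds if $a_j+\epsilon_{j-1}\leqslant y\leqslant b_j$, that is, if
$$r_j\leqslant W\leqslant r_j+1+\tfrac14c_{j-1}r_j.$$
This is true for large $j$, because $W\sim\kappa r_j$ and $c_{j-1}\geqslant\frac12c_j$.
\end{proof}

\subsection{Itineraries}

Consider a stage of large weight $c$, and put
$$J:=\left\lfloor\sqrt{\ln c}\right\rfloor,\qquad\nu:=\frac{c}{\ln c}.$$
We shall use repeatedly that $J\nu=o(c)$ and $8^{-J}\nu=c^{1-o(1)}$.

An \textit{itinerary} is a sequence of integers $0<N_0<N_1<\cdots<N_J$; it will list the positions of the short pair at which
the meetings occur. We write $N:=N_J$ and $M_j:=N-N_j$. For $0\leqslant i\leqslant N$, define
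$$C_i:=c+2i+e_i,\qquad A_i:=C_0+\cdots+C_{i-1},\qquad\text{where}\qquad e_i:=\begin{cases}
0&\text{if }i\leqslant N_0\\
2j+1&\text{if }N_j<i\leqslant N_{j+1},
\end{cases}$$
and $A_0=0$. Letting $X(i):=i(c+i-1)$, we have
\begin{equation}\label{eq:grid}
A_{N_0}=X\left(N_0\right)\qquad\text{and}\qquad0\leqslant A_N-X(N)\leqslant2JN.
\end{equation}
Given $g\in[0,1]$, define $G_J,G_{J-1},\ldots,G_0$ and a value of $r$ by
\begin{equation}\label{eq:G}
G_J:=g,\qquad G_j:=\frac{A_{N_{j+1}}-A_{N_j}+G_{j+1}}{C_{N_j}+1},\qquad r=A_{N_0}+1+G_0.
\end{equation}
We first select itineraries which end at a suitable distance from the level.

\begin{lemma}\label{lemma:itineraries}
For every stage of sufficiently large weight $c$ there is a family of at least $c^{(1-o(1))J}$ itineraries, sharing the same
$N_0$, $N_1$, and $N$, each of which has the following properties for all $g\in[0,1]$.
\begin{enumerate}
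\item[i)] $N\sim M_0\sim\nu$, and $8^{-j}\nu\leqslant M_j\leqslant2\cdot8^{-j}\nu$ for $1\leqslant j<J$.
\item[ii)] $C_i\sim c$ for $0\leqslant i\leqslant N$, and $G_j\sim M_j-M_{j+1}$ for $0\leqslant j<J$.
\item[iii)] The number $r$ in \eqref{eq:G} lies between $c$ and $c^2$, and $W=\kappa r+\beta$ satisfies $W\sim c\nu$ and $W-A_N\sim\frac12c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_0:=\lfloor\nu/\kappa\rfloor$. By \textbf{S3}, we have $N_0\to\infty$ and $N_0=o(\nu)$. For $0\leqslant t\leqslant c$, put
$$r(t):=X\left(N_0\right)+1+t,\qquad W(t):=\kappa r(t)+\beta.$$
Then $r(t)\sim c\nu/\kappa$, so $c\leqslant r(t)\leqslant c^2$ and $W(t)\sim c\nu$.

As $t$ runs from $0.8\nu$ to $0.85\nu$, the value $W(t)$ sweeps an interval of length $\frac1{20}\kappa\nu\geqslant\frac1{20}c\ln c$.
For $0\leqslant n\leqslant2\nu$, the numbers $X(n)+\frac12c$ increase from $\frac12c$ to $(2+o(1))c\nu$ in steps of size $(1+o(1))c$. So there are
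$t^\ast\in[0.8\nu,0.85\nu]$ and an integer $N\sim\nu$ such that
\begin{equation}\label{eq:aim}
W\left(t^\ast\right)=X(N)+\tfrac12c.
\end{equation}

Next, the quotient $T:=\left(A_{N_1}-A_{N_0}\right)/\left(C_{N_0}+1\right)$ depends only on $N_0$ and $N_1$. As $N_1$ increases from $N_0$ to
$2\nu$, it increases from $0$ in steps of size $1+o(1)$. Choose $N_1$ with $\left|T-t^\ast\right|\leqslant1$. Then $N_1\sim t^\ast$, and so
$M_1=N-N_1$ lies between $\frac18\nu$ and $\frac14\nu$. Finally, let $M_2,\ldots,M_{J-1}$ be arbitrary integers in the ranges given in i).
These ranges are disjoint, so we obtain at least $\left\lfloor8^{-J}\nu\right\rfloor^{J-2}=c^{(1-o(1))J}$ itineraries, all satisfying i).

Since $N$ and $J$ are $o(c)$, we have $C_i\sim c$, and hence $A_{N_{j+1}}-A_{N_j}\sim c\left(M_j-M_{j+1}\right)$.
Backward induction in \eqref{eq:G} gives $0\leqslant G_j\leqslant c$ for all $j$. So the term $G_{j+1}$ contributes at most $1$ to $G_j$.
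As $M_j-M_{j+1}\geqslant c^{1-o(1)}$, this contribution is negligible, which proves ii).

In particular, $\left|G_0-t^\ast\right|\leqslant2$. We have $r=r\left(G_0\right)$ and $W=W\left(G_0\right)$, so \eqref{eq:grid} and \eqref{eq:aim} give
$$\left|W-A_N-\tfrac12c\right|\leqslant2\kappa+2JN=o(c).$$
This proves iii).
\end{proof}

We now check that the orbit follows these itineraries.

\begin{lemma}\label{lemma:orbit}
Take an itinerary from lemma \ref{lemma:itineraries}, with $c$ sufficiently large. Let $0<g\leqslant1$, and let $x\in I$ be the point at which
$r$ has the value \eqref{eq:G}. Put $c':=C_N+1$. Then $\xi_{2c'-1}$ is balanced with $y$-window
$\left[a',a'+\epsilon',a'+r'\epsilon'\right]$, where
\begin{equation}\label{eq:newdata}
a':=a+\left(A_N+1\right)\epsilon,\qquad\epsilon':=g\epsilon,\qquad r':=1+\frac{G_{J-1}}{g}.
\end{equation}
\end{lemma}

\begin{proof}
We use the coordinate $(z-a)/\epsilon$, in which the level is $W$ and the window of $\xi_{2c-1}$ is $[0,1,r]$.
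Let $B_j:=A_{N_j}+1+G_j$, so that $B_0=r$. Consider the points
$$A_i,\ A_i+1\quad(0\leqslant i\leqslant N),\qquad\quad B_0,\qquad\quad B_j,\ B_j+G_{j-1}\quad(1\leqslant j\leqslant J).$$
All the $G_j$ are positive and $o(c)$. Therefore $B_j$, and $B_j+G_{j-1}$ if $j\geqslant1$, lie strictly between $A_{N_j}+1$ and $A_{N_j}+\frac14c$.
It follows that the points are distinct and less than $W$, and that exactly $2i+e_i$ of them lie below $A_i$.

List the points in increasing order as $w_0,\ldots,w_L$, and define $h$ by $w_h=A_N+1$. Then $c+h=c'$.
The pairs $\left[w_\ell,w_{\ell+1}\right]$ with $\ell<h$, whose weights are $c+\ell$, are of four kinds.\medskip

\noindent\textsc{Case I}: $\left[A_i,A_i+1\right]$, with $0\leqslant i\leqslant N$. The weight is $C_i$. If $i<N$, the copy is
$\left[A_{i+1},A_{i+1}+1\right]$. If $i=N$, the copy begins at $A_N+C_N$, which exceeds $W$ since $W-A_N\sim\frac12c$.\smallskip

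\noindent\textsc{Case II}: $\left[A_{N_j}+1,B_j\right]$, with $0\leqslant j<J$. The length is $G_j$ and the weight is $C_{N_j}+1$.
By \eqref{eq:G}, the copy begins at
$$A_{N_j}+1+\left(C_{N_j}+1\right)G_j=A_{N_{j+1}}+1+G_{j+1}=B_{j+1},$$
so it is $\left[B_{j+1},B_{j+1}+G_j\right]$.\smallskip

\noindent\textsc{Case III}: $\left[B_j,B_j+G_{j-1}\right]$, with $1\leqslant j<J$. The copy begins above $A_{N_j}+cG_{j-1}$.
By lemma \ref{lemma:itineraries}, we have $M_{j-1}\geqslant(4-o(1))M_j$, and hence
$$cG_{j-1}\geqslant(3-o(1))cM_j,\qquad\text{whereas}\qquad W-A_{N_j}\sim cM_j.$$
So the copy lies above $W$.\smallskip

\noindent\textsc{Case IV}: a pair whose larger element is $A_{i+1}$, with $0\leqslant i<N$. Its length is at least $\frac34c$, so its copy
lies above $\frac34c^2$. This exceeds $W\sim c\nu$.\medskip

Thus the initial window and the copies in cases I and II supply each listed point exactly once, and all other elements exceed $W$.
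By lemma \ref{lemma:window}, the set of weight $c'$ has window $\left[A_N+1,B_J,B_J+G_{J-1}\right]$, which is \eqref{eq:newdata}.
\end{proof}

\subsection{Refinement of a stage}

Each itinerary of the family leads to a new stage for the same level.

\begin{proposition}\label{prop:refinement}
Every stage $I$ of sufficiently large weight $c$ contains a finite family of at least $c^{(1-o(1))J}$ stages for the same level.
The data $I'$, $c'$, $a'$, $r'$ of each of these substages satisfy:
\begin{enumerate}
\item[i)] $c<c'\leqslant2c$;
\item[ii)] $0<y-a'\leqslant\frac14(y-a)$ on $I'$;
\item[iii)] $c^3\leqslant\left|dr'/dr\right|\leqslant(2c)^{J+4}$ on $I'$;
\item[iv)] the distance from $r\left(I'\right)$ to the image under $r$ of any other substage is at least $(2c)^{-J}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an itinerary from lemma \ref{lemma:itineraries}, and use the notation of lemma \ref{lemma:orbit}. We have $c<c'\sim c$, which gives i).
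By \eqref{eq:G}, the quantities $G_{J-1}$, $r$, and $W$ are affine functions of $g$. Specifically,
$$G_{J-1}=\gamma+\delta g,\qquad\frac{dr}{dg}=\frac1\Pi,\qquad W-A_N-1=\sigma+\frac{\kappa g}{\Pi},$$
where
$$\delta:=\frac1{C_{N_{J-1}}+1},\qquad c^J\leqslant\Pi:=\prod_{j=0}^{J-1}\left(C_{N_j}+1\right)\leqslant(2c)^J.$$
Lemma \ref{lemma:itineraries} with $g=0$ gives $\gamma\sim M_{J-1}$ and $\sigma\sim\frac12c$.

The function $r'=1+\delta+\gamma/g$ is a M\"obius transformation of $x$. It decreases from $+\infty$ to a value $O(\nu)$ as $g$ increases
from $0$ to $1$. The condition $c'\leqslant r'\leqslant c'^2$ therefore defines a compact interval $I'\subset I$ on which \textbf{S1} holds.
Lemma \ref{lemma:orbit} gives \textbf{S2}. Moreover,
$$\frac{y-a'}{\epsilon'}=\frac{W-A_N-1}{g}=\kappa'r'+\beta',\qquad\text{with}\qquad\kappa':=\frac\sigma\gamma,\quad\beta':=\frac\kappa\Pi-(1+\delta)\kappa'.$$
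Here $\kappa'\sim c/\left(2M_{J-1}\right)$ lies between two positive constant multiples of $8^J\ln c$. So
$\left(\ln c'\right)^2\leqslant\kappa'\leqslant\sqrt{c'}$ and $\left|\beta'\right|\leqslant2\kappa'$ for large $c$. This is \textbf{S3}, and so $I'$ is a stage.

Part ii) holds because $\left(y-a'\right)/(y-a)=\left(W-A_N-1\right)/W\sim1/(2\nu)$. For part iii), we have
$$\left|\frac{dr'}{dr}\right|=\frac{\Pi\gamma}{g^2}=\frac{\Pi\left(r'-1-\delta\right)^2}{\gamma},$$
where $1\leqslant\gamma\leqslant c$ and $\frac12c\leqslant r'-1-\delta\leqslant(2c)^2$. Since $J\geqslant3$ for large $c$, both bounds follow.

To prove iv), take two distinct itineraries of the family, with any values of $g$. They agree in $N_0,\ldots,N_j$ and differ in $N_{j+1}$,
for some $j$ with $1\leqslant j\leqslant J-2$. Their sequences $\left(C_i\right)$ agree up to the smaller value of $N_{j+1}$, so their values of
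$A_{N_{j+1}}$ differ by at least $c$. Both values of $G_{j+1}$ are $o(c)$. By \eqref{eq:G}, the two values of $G_j$ then differ by at least
$\frac12$. For both itineraries $r$ is the same affine function of $G_j$, with slope at least $(2c)^{-j}$. Hence the values of $r$ differ by at least
$\frac12(2c)^{-j}\geqslant(2c)^{-J}$.
\end{proof}

\section{Hausdorff dimension}\label{section:Dimension}

We use two standard facts about the Hausdorff dimension $\dimH$.
\begin{enumerate}
\item[\textbf{H1}] Let $\mu$ be a Borel probability measure carried by a compact set $K\subset\mathbb{R}$. If, for every $x\in K$,
$$\liminf_{\rho\to0}\frac{\ln\mu\bigl((x-\rho,x+\rho)\bigr)}{\ln\rho}\geqslant1,$$
then $\dimH K=1$. This is a form of the mass distribution principle \cite[proposition 4.9]{Falconer}.
\item[\textbf{H2}] Let $F\subset\mathbb{R}^2$ and $Y\subset\mathbb{R}$. If $\dimH\{x:(x,y)\in F\}\geqslant t>0$ for every $y\in Y$, then
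$\dimH F\geqslant t+\dimH Y$. This is due to Marstrand \cite{Marstrand}; see \cite[corollary 7.12]{Falconer}.
\end{enumerate}

\begin{theorem}\label{thm:levels}
Let $U$ be a neighbourhood of $x^\ast$, or of any other point given by part \textnormal{i)} of theorem \ref{thm:counterexample}.
There is an interval $Y$ of positive length such that, for every $y\in Y$,
$$\dimH\{x\in U:\tau(x)=\infty,\ m(x)=y\}=1.$$
\end{theorem}

\begin{proof}
The numbers \eqref{eq:cf} with $r_j>1$ form an interval of length at most $Q_j^{-2}$ which contains the given point. So, for large $j$,
the interval $I$ of lemma \ref{lemma:start} lies in $U$, and $c_j$ is large enough for proposition \ref{prop:refinement}. Fix such a $j$, and let
$Y$ be the interval of levels provided by lemma \ref{lemma:start}.

Let $y\in Y$. Repeated application of proposition \ref{prop:refinement} produces a tree of stages with root $I$, in which the substages of each
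stage are pairwise disjoint. Let $K$ be the compact set of points which belong to a stage of every generation. For $x\in K$, let
$I=I^{(0)}\supset I^{(1)}\supset\cdots$ be the stages containing $x$, and mark their data with the same superscripts. The weights $c^{(s)}$
increase to infinity. By parts i) and ii) of the proposition,
$$0<c^{(s+1)}\left(y-a^{(s)}(x)\right)\leqslant2^{s+1}4^{-s}c^{(0)}\left(y-a^{(0)}(x)\right)\longrightarrow0.$$
By lemma \ref{lemma:convergence}, $\tau(x)=\infty$ and $m(x)=y$. It remains to show that $\dimH K=1$.

Let $D_-$ and $D_+$ be the minimum and the maximum of $\left|dr^{(0)}/dx\right|$ on $I$; both are positive. By part iii), on $I^{(s)}$ we have
\begin{equation}\label{eq:expansion}
D_-\prod_{i<s}\left(c^{(i)}\right)^3\leqslant\left|\frac{dr^{(s)}}{dx}\right|\leqslant\frac1{\rho_s},\qquad\text{where}\qquad
\rho_s:=\frac1{D_+}\prod_{i<s}\left(2c^{(i)}\right)^{-J^{(i)}-4}.
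\end{equation}
The interval $r^{(s)}\left(I^{(s)}\right)$ has length less than $\left(2c^{(s-1)}\right)^2$, so the lower bound shows that the length of $I^{(s)}$ tends to
zero. Hence we obtain a probability measure $\mu$ on $K$ by dividing the mass of each stage equally among its substages.

Fix $x\in K$, and let
$$\Lambda_s:=\sum_{i<s}J^{(i)}\ln c^{(i)}.$$
The terms of this sum tend to infinity, and by part i) the ratio of consecutive terms tends to $1$. Therefore, as $s\to\infty$,
\begin{equation}\label{eq:asymptotics}
\Lambda_{s+1}\sim\Lambda_s,\qquad-\ln\rho_s\sim\Lambda_s,\qquad-\ln\mu\left(I^{(s)}\right)\geqslant(1-o(1))\Lambda_s,
\end{equation}
the last relation coming from the number of substages. By part iv) and the upper bound in \eqref{eq:expansion}, a point of $K$ which lies in
$I^{(i)}$ but not in $I^{(i+1)}$ is at distance at least $\rho_i\left(2c^{(i)}\right)^{-J^{(i)}}\geqslant\rho_{i+1}$ from $x$. Consequently
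$K\cap\left(x-\rho_s,x+\rho_s\right)\subset I^{(s)}$. For large $s$ and $\rho_{s+1}<\rho\leqslant\rho_s$, we thus find from \eqref{eq:asymptotics} that
$$\frac{\ln\mu\bigl((x-\rho,x+\rho)\bigr)}{\ln\rho}\geqslant\frac{\ln\mu\left(I^{(s)}\right)}{\ln\rho_{s+1}}\geqslant1-o(1).$$
By \textbf{H1}, $\dimH K=1$.
\end{proof}

Applying \textbf{H2} to the graph of $m$, we obtain conjecture \ref{conj:Hausdorff} in its strongest form.

\begin{theorem}\label{thm:graph}
The initial conditions $x\in\left[\frac12,\frac23\right]$ for which the orbit of $[0,x,1]$ converges without stabilising form a set of Hausdorff dimension $1$.
The graph of the limit function over this set has Hausdorff dimension $2$, and hence so does the whole graph. Both statements remain true if $x$ is
restricted to an arbitrary neighbourhood of $x^\ast$.
\end{theorem}

In particular, the box dimension of the part of the graph constructed above is also $2$, which is larger than the value of about $1.85$ suggested by the
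computations in \cite[section 7.2]{HoseanaVivaldi1}. Moreover, the graph of a function which is H\"older continuous with exponent $\alpha\in(0,1]$ has
dimension at most $2-\alpha$. So $m$ satisfies no H\"older condition in any neighbourhood of $x^\ast$.

We end with what these arguments leave open. The counterexamples of theorem \ref{thm:counterexample} are irrational: if one of them had denominator $d$,
then $2^jd\epsilon_j$ would be a sequence of positive integers tending to zero. Theorem \ref{thm:levels} does not exhibit a rational counterexample either,
so conjecture \ref{conj:STC} may still hold over $\mathbb{Q}$. We also do not know whether the non-stabilising initial conditions have Lebesgue measure zero,
or whether $m$ is everywhere defined and continuous.

\begin{thebibliography}{99}

\bibitem{CellarosiMunday}
F.~Cellarosi and S.~Munday, On two conjectures for M\&m sequences, \textit{J. Difference Equ. Appl.} \textbf{22} (2016), 428--440; arXiv:1408.3454.

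\bibitem{ChamberlandMartelli}
M.~Chamberland and M.~Martelli, The mean-median map, \textit{J. Difference Equ. Appl.} \textbf{13} (2007), 577--583.

\bibitem{Falconer}
K.~Falconer, \textit{Fractal Geometry: Mathematical Foundations and Applications}, 2nd edition, Wiley, Chichester, 2003.

\bibitem{HoseanaMSc}
J.~Hoseana, \textit{The Mean-Median Map}, MSc thesis, Queen Mary University of London, 2015.

\bibitem{HoseanaAkiyama}
J.~Hoseana, The Akiyama mean-median map has unbounded transit time and discontinuous limit, arXiv:2106.06953 (2021).

\bibitem{HoseanaVivaldi1}
J.~Hoseana and F.~Vivaldi, Geometrical properties of the mean-median map, arXiv:1806.10184 (2018).

\bibitem{HoseanaVivaldi2}
J.~Hoseana and F.~Vivaldi, On the unboundedness of the transit time of mean-median orbits, arXiv:1911.08845 (2019).

\bibitem{Marstrand}
J.~M.~Marstrand, The dimension of Cartesian product sets, \textit{Proc. Cambridge Philos. Soc.} \textbf{50} (1954), 198--202.

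\bibitem{ShultzShiflett}
H.~S.~Shultz and R.~C.~Shiflett, M\&m sequences, \textit{College Math. J.} \textbf{36} (2005), 191--198.

\bibitem{Watson}
G.~N.~Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
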